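\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{Huge}
\centerline{Two linear forms and a broken line}
\end{Huge}
\vskip+1.5cm

{\bf 1. Two Diophantine exponents.}

Fix real numbers $\theta_1,\theta_2$ for which $1,\theta_1,\theta_2$ are
linearly independent over $\mathbb{Z}$, and put
$$
L({\bf x})=x_0+x_1\theta_1+x_2\theta_2,
\qquad
\psi(t)=\min_{{\bf x}\in\mathbb{Z}^3,\ 0<|{\bf x}|\le t}|L({\bf x})|
\quad (t\ge 1),
$$
where $|\cdot|$ is the Euclidean norm. The uniform exponent of $L$ is
$$
\hat{\omega}=\hat{\omega}(\theta_1,\theta_2)=
\sup\{\gamma:\ \limsup_{t\to\infty}t^{\gamma}\psi(t)<\infty\}.
$$
Dirichlet's box principle gives $\psi(t)\ll t^{-2}$, so
$2\le\hat{\omega}\le\infty$. For a second real linear form $P$ in the same
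variables, let
$$
\omega_{LP}=\sup\{\gamma:\ |L({\bf x})|\le|P({\bf x})|\,|{\bf x}|^{-\gamma}
\ \text{ for infinitely many }\ {\bf x}\in\mathbb{Z}^3\}.
$$
This note gives a short proof of the following result of Moshchevitin \cite{M}.

\medskip
{\bf Theorem 1.}\,\,{\it If $L$ and $P$ are linearly independent, then
$$
\omega_{LP}\ge\hat{\omega}^2-\hat{\omega}+1.
$$
For $\hat{\omega}=\infty$ this means that $\omega_{LP}=\infty$.}

\medskip
The argument yields a slightly more precise statement, with no loss in the
exponent.

\medskip
{\bf Theorem $\bf 1'$.}\,\,{\it Let $L$ and $P$ be linearly independent, and let
$\alpha>1$ be such that $\psi(t)\ll t^{-\alpha}$. Then for some constant $C$
the inequality
$$
|L({\bf x})|\le C\,|P({\bf x})|\,|{\bf x}|^{-(\alpha^2-\alpha+1)}
$$
has infinitely many solutions ${\bf x}\in\mathbb{Z}^3$.}

\medskip
Theorem 1 has an application to algebraic approximation, also from \cite{M}.
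Write $H(\xi)$ for the largest modulus of a coefficient of the minimal
polynomial of $\xi$ over $\mathbb{Z}$. For real $\theta$, let
$\omega_*(\theta)$ be the supremum of those $\gamma$ for which infinitely many
algebraic $\xi$ of degree at most $2$ satisfy $|\theta-\xi|\le H(\xi)^{-\gamma}$.

\medskip
{\bf Theorem 2.}\,\,{\it Let $\theta$ be real and neither rational nor
quadratic, and let $\hat{\omega}=\hat{\omega}(\theta,\theta^2)$. Then
$\omega_*(\theta)\ge\hat{\omega}^2-\hat{\omega}+1$.}

\bigskip
{\bf 2. Some background.}

The case $\alpha=2$ of Theorem $1'$, where the exponent equals $3$, is due to
Davenport and Schmidt \cite{DS} (see also \cite[Ch.~8]{S}). Their proof works
with the minimal points ${\bf x}_j$ of $L$ and with the determinant
\begin{equation}\label{minor}
L({\bf x}_{j-1})P({\bf x}_j)-L({\bf x}_j)P({\bf x}_{j-1}).
\end{equation}
They show that its modulus is constant along a run of minimal points lying in
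one two-dimensional subspace. They then reach a contradiction from a quantity
which has to grow from each run to the next.

Moshchevitin \cite{M} extended this method to $\hat{\omega}>2$, quoting
\cite{DS} for $\hat{\omega}=2$. His proof uses a recurrence for linearly
dependent minimal points and Jarn\'{\i}k's inequalities \cite{J}. It compares
the estimates at the two ends of a run, iterates the resulting recursion for
exponents over many runs, and passes to the limit.

Minimal points, the determinant (\ref{minor}) and the idea of looking for a
growing quantity are taken here from \cite{DS,M}. Lemma 1 and inequality
(\ref{jarnik}) below go back to Jarn\'{\i}k \cite{J}; both are proved in a few
lines. The new step is Lemma 2. In it we normalize (\ref{minor}) so that it
depends only on the {\it direction} of an edge of a plane broken line. The
normalized quantity is trivially bounded and trivially constant along a run,
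and so it cannot more than double at every corner. A single determinant
estimate at a corner where it fails to do so proves the theorem. The
recurrence, the comparison of the ends of a run, the iteration and the
separate case $\hat{\omega}=2$ are no longer needed. The only fact we use
without proof is Dirichlet's bound for $\psi$.

\bigskip
{\bf 3. Minimal points and their broken line.}

In Sections 3 and 4 we assume the hypotheses of Theorem $1'$. Constants
implied by $\ll$ and $\gg$ never depend on the index $j$.

The step function $\psi$ is positive, non-increasing, and tends to zero. Let
$1=X_1<X_2<\dots$ be the left endpoints of its intervals of constancy, and let
$L_j$ be its value on $[X_j,X_{j+1})$. Choose ${\bf x}_j\in\mathbb{Z}^3$ with
$|{\bf x}_j|=X_j$ and $L({\bf x}_j)=L_j$. These are the {\it minimal points}.
We have $X_j\to\infty$ and $L_1>L_2>\dots>0$. Letting $t$ increase to
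$X_{j+1}$ in $\psi(t)\ll t^{-\alpha}$ gives
\begin{equation}\label{unif}
L_j\ll X_{j+1}^{-\alpha}.
\end{equation}

Project the minimal points from the origin to the affine plane $L=1$, and join
consecutive images. The resulting broken line has vertices and edges
$$
{\bf y}_j=\frac{{\bf x}_j}{L_j}\quad(j\ge1),
\qquad
{\bf e}_j={\bf y}_j-{\bf y}_{j-1}\quad(j\ge2).
$$
Since $|{\bf y}_j|=X_j/L_j$ is strictly increasing,
\begin{equation}\label{edge}
0<|{\bf e}_j|\le\frac{2X_j}{L_j}.
\end{equation}
Call an index $j\ge2$ a {\it corner} if ${\bf e}_j$ and ${\bf e}_{j+1}$ are not
proportional. As the plane $L=1$ misses the origin, this happens exactly when
${\bf x}_{j-1},{\bf x}_j,{\bf x}_{j+1}$ are linearly independent.

\medskip
{\bf Lemma 1.}\,\,{\it There are infinitely many corners.}

\medskip
Proof. Otherwise all ${\bf y}_j$ with large $j$ lie on one line, at a distance
$h>0$ from the origin. For large $j$ we then have
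$|{\bf y}_{j-1}\times{\bf y}_j|=h|{\bf e}_j|\neq0$. So
${\bf x}_{j-1}\times{\bf x}_j$ is a non-zero integer vector, and by
(\ref{edge}) and (\ref{unif})
$$
1\le|{\bf x}_{j-1}\times{\bf x}_j|=hL_{j-1}L_j|{\bf e}_j|
\le2hL_{j-1}X_j\ll hX_j^{1-\alpha}.
$$
This is impossible for large $j$, because $\alpha>1$. $\Box$

\medskip
Now consider the slope of $P$ along the $j$-th edge,
$$
s_j=\frac{|P({\bf e}_j)|}{|{\bf e}_j|}.
$$

{\bf Lemma 2.}\,\,{\it Infinitely many corners $j$ satisfy $s_{j+1}\le2s_j$.}

\medskip
Proof. If $j$ is not a corner, then $s_{j+1}=s_j$. Suppose that $s_{j+1}>2s_j$
at all large corners. By Lemma 1 the sequence $s_j$ then becomes positive,
never decreases afterwards, and more than doubles infinitely often. But it is
bounded by the norm of $P$. $\Box$

\bigskip
{\bf 4. The estimate at a corner.}

\medskip
{\bf Lemma 3.}\,\,{\it For every corner $j$ with $s_{j+1}\le2s_j$ we have}
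$$
|P({\bf e}_j)|\gg X_j^{\alpha^2-\alpha+1}.
$$

Proof. Fix a linear form $F$ such that the coefficient matrix of $L,P,F$ has
determinant $1$. Since $L({\bf y}_j)=1$ and $L({\bf e}_j)=L({\bf e}_{j+1})=0$,
computing in the coordinates $L,P,F$ gives
$$
\det({\bf y}_{j-1},{\bf y}_j,{\bf y}_{j+1})
=\det({\bf y}_j,{\bf e}_j,{\bf e}_{j+1})
=P({\bf e}_j)F({\bf e}_{j+1})-P({\bf e}_{j+1})F({\bf e}_j).
$$
The left side is a non-zero integer divided by $L_{j-1}L_jL_{j+1}$. Hence
$$
\frac{1}{L_{j-1}L_jL_{j+1}}
\ll(s_j+s_{j+1})\,|{\bf e}_j|\,|{\bf e}_{j+1}|
\le3\,|P({\bf e}_j)|\,|{\bf e}_{j+1}|.
$$
We bound $|{\bf e}_{j+1}|$ by (\ref{edge}) and cancel $L_{j+1}$ to get
\begin{equation}\label{key}
|P({\bf e}_j)|\gg\frac{1}{L_{j-1}L_jX_{j+1}}.
\end{equation}
On the other hand, $|P({\bf e}_j)|\ll X_j/L_j$ by (\ref{edge}). Comparing this
with (\ref{key}) and using (\ref{unif}), we find
\begin{equation}\label{jarnik}
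X_{j+1}\gg\frac{1}{L_{j-1}X_j}\gg X_j^{\alpha-1}.
\end{equation}
Finally, (\ref{key}), (\ref{unif}) and (\ref{jarnik}) give
$$
|P({\bf e}_j)|\gg X_j^{\alpha}X_{j+1}^{\alpha-1}
\gg X_j^{\alpha+(\alpha-1)^2}=X_j^{\alpha^2-\alpha+1}.\qquad\Box
$$

\bigskip
{\bf 5. Proofs of the theorems.}

\medskip
Proof of Theorem $1'$. By Lemmas 2 and 3, for infinitely many $j$
$$
\left|\frac{P({\bf x}_j)}{L_j}-\frac{P({\bf x}_{j-1})}{L_{j-1}}\right|
=|P({\bf e}_j)|\gg X_j^{\alpha^2-\alpha+1}.
$$
For each such $j$, one of the indices $i=j-1$, $i=j$ therefore satisfies
$$
\frac{|P({\bf x}_i)|}{L({\bf x}_i)}\gg X_j^{\alpha^2-\alpha+1}
\ge|{\bf x}_i|^{\alpha^2-\alpha+1}.\qquad\Box
$$

\medskip
Proof of Theorem 1. Every $\alpha$ with $1<\alpha<\hat{\omega}$ satisfies
$\psi(t)\ll t^{-\alpha}$. Theorem $1'$ then gives
$\omega_{LP}\ge\alpha^2-\alpha+1$, since any decrease of the exponent absorbs
the constant $C$. It remains to let $\alpha\to\hat{\omega}$. $\Box$

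\medskip
Proof of Theorem 2. This deduction is standard. To ${\bf x}\in\mathbb{Z}^3$
attach the polynomial $f(z)=x_0+x_1z+x_2z^2$. The forms $L({\bf x})=f(\theta)$
and $P({\bf x})=f'(\theta)$ are independent. Let $0<\gamma<\omega_{LP}$. Then
$|f'(\theta)/f(\theta)|\ge|{\bf x}|^{\gamma}$ for infinitely many ${\bf x}$.
This ratio is the modulus of the sum of $1/(\theta-\xi)$ over the at most two
roots $\xi$ of $f$, counted with multiplicity. Each root has
$H(\xi)\le|{\bf x}|$; for rational $\xi$ this follows from the rational root
test. So some root satisfies
$$
0<|\theta-\xi|\le2|{\bf x}|^{-\gamma}\le2H(\xi)^{-\gamma}.
$$
These roots tend to $\theta$ as $|{\bf x}|\to\infty$, so infinitely many of
them are distinct. Thus $\omega_*(\theta)\ge\omega_{LP}$, and Theorem 1
applies. $\Box$

\begin{thebibliography}{9}

\bibitem{DS} H. Davenport, W. M. Schmidt,
{\it Approximation to real numbers by quadratic irrationals},
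Acta Arith. 13 (1967), 169--176.

\bibitem{J} V. Jarn\'{\i}k,
{\it Contribution \`a la th\'eorie des approximations diophantiennes
lin\'eaires et homog\`enes},
Czechoslovak Math. J. 4 (1954), 330--353 (in Russian, French summary).

\bibitem{M} N. Moshchevitin,
{\it A note on two linear forms},
Acta Arith. 162 (2014), 43--50. The description in Section 2 refers to the
version arXiv:1303.6093.

\bibitem{S} W. M. Schmidt,
{\it Diophantine Approximation},
Lecture Notes in Math. 785, Springer, 1980.

\end{thebibliography}

\end{document}
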